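# A short proof of global existence for nearly isothermal compressible Navier–Stokes flows with large energy and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Peng and Zhu proved that the 3D isentropic Navier–Stokes equations with vacuum at infinity have a global classical solution when $(\gamma-1)^{1/3}E_0/\mu$ is small, where $E_0$ is the initial energy. We give a short proof. Its a priori estimate tests the momentum equation with $u$ and $u_t$, and then integrates along one particle path. It also improves the exponent $1/3$ to the optimal value $1$. We show that the companion theorem for positive far-field density is false as stated, and prove a corrected version by the same argument.

## 1. Introduction

Consider, in $\mathbb R^3$,

$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u, \tag{1}$$

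with $(\rho,u)\to(\tilde\rho,0)$ at infinity. Here $\dot f=f_t+u\cdot\nabla f$, $P=A\rho^\gamma$, $A>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. Put

$$\nu=2\mu+\lambda,\qquad \kappa=\nu/\mu>1,\qquad p=P-P(\tilde\rho),$$

$$G(\rho)=\rho\int_{\tilde\rho}^\rho\frac{p(s)}{s^2}\,ds,\qquad E_0=\int\Big(\tfrac12\rho_0|u_0|^2+G(\rho_0)\Big).$$

If $\tilde\rho=0$, then $p=P$ and $G=P/(\gamma-1)$. We write $\|\cdot\|_q$ for the $L^q$ norm, $D^1=\{f\in L^6:\nabla f\in L^2\}$, and $D^j=\{f:\nabla^jf\in L^2\}$ for $j\ge2$.

Fix $M>0$ and $\bar\rho\ge\tilde\rho+1$. Initial data are *admissible* if $E_0<\infty$,

$$0\le\rho_0\le\bar\rho,\qquad \|\nabla u_0\|_2^2\le M,\qquad \rho_0-\tilde\rho,\ p(\rho_0)\in H^3,\qquad u_0\in D^1\cap D^3,$$

and $-Lu_0+\nabla P(\rho_0)=\rho_0g$ for some $g\in D^1$ with $\sqrt{\rho_0}\,g\in L^2$. A *global classical solution* is required to satisfy, for all $0<\tau<T<\infty$,

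$$\begin{gathered}
\rho-\tilde\rho,\ p\in C([0,T];H^3),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
u\in C([0,T];D^1\cap D^3)\cap L^2(0,T;D^4)\cap L^\infty(\tau,T;D^4),\\
u_t\in L^\infty(0,T;D^1)\cap L^2(0,T;D^2)\cap L^\infty(\tau,T;D^2)\cap H^1(\tau,T;D^1).
\end{gathered}\tag{2}$$

### Previous results

Huang, Li and Xin [HLX] obtained a unique global classical solution with $\rho\le2\bar\rho$ when $E_0$ is small. Hou, Peng and Zhu [HPZ, Theorem 1.1] reached the same conclusion for $\tilde\rho=0$ when $(\gamma-1)^{1/3}E_0/\mu$ is below a threshold recalled in §4. This allows large energy if $\gamma$ is near $1$ or $\mu$ is large. Their Theorem 1.2 concerns $\tilde\rho>0$. See also the later paper [HHPZ]. These proofs use Hoff's time-weighted estimates [H] for both $\nabla u$ and $\dot u$, and space-time $L^4$ estimates for $\nabla u$ and the pressure.

The shortest related arguments I know are those under scaling-invariant smallness. They are due to J. Li [Li] for heat-conducting flows, and to Wen [W], H. Xu and Zhong [XZ1], and L. Xu and Zhong [XZ2] for (1). For example, [XZ1] combines the energy dissipation, a space-time $L^3$ pressure estimate, a Riesz-transform commutator and Zlotnik's lemma. For fixed viscosities and fixed nonzero $\|\rho_0\|_\infty$ and $\|\nabla u_0\|_2$, the vacuum results for (1) in [W, XZ1] require small $E_0$. So they do not contain the theorem of [HPZ].

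### Main result

**Theorem 1.** *Let $\tilde\rho=0$ and $1<\gamma\le\gamma^*$, with $\gamma^*$ arbitrary. There is $\varepsilon=\varepsilon(A,\bar\rho,\gamma^*)>0$ such that admissible data with*

$$(\gamma-1)E_0\,\Big(1+\frac{\kappa M}{\mu}\Big)^3\Big(1+\frac M\mu\Big)^6\le\varepsilon\mu^3 \tag{3}$$

*generate a unique global classical solution, and $0\le\rho\le\frac32\bar\rho$.*

In §4 we check that this contains [HPZ, Theorem 1.1] for all $\mu,\lambda,\gamma$. The constants of [HPZ] are, like ours, uniform as $\gamma\downarrow1$. They too depend on an upper bound for $\gamma$, since $P(2\bar\rho)$ is absorbed into $C(\bar\rho)$ in Lemmas 3.3 and 3.5 there.

In §5 we treat $\tilde\rho>0$. In §6 we show that the power of $\gamma-1$ in (3) is optimal for the density bound, and we disprove [HPZ, Theorem 1.2] as stated.

### What is new in the proof

The difficulty in [HPZ] is that the total dissipation $\int_0^\infty\|\nabla u\|_2^2\,dt$ is large. We never use it, nor any other integral over all time.

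The *kinetic* energy stays small as long as $\|\nabla u\|_2$ is bounded. When the kinetic energy is small, a velocity gradient of order one forces a large acceleration, and the acceleration is the dissipation in the $H^1$ estimate. Thus, for an $H^1$ energy $Y$ and $D=\int\rho|\dot u|^2$, we get

$$Y'+D\le1,\qquad Y\le1+\sqrt D .$$

These inequalities bound $Y$ at once. They let $\int D\,dt$ grow linearly, but the pressure absorbs that growth in the density estimate. So the density bound needs no time weights, no estimate of $\nabla\dot u$, no space-time pressure estimate and no commutator theorem.

The individual ingredients are known:

- The flux identity in Step 2 comes from the work of Hoff [H], Lions [Lio] and Desjardins [D], and appears in [XZ1, XZ2].
- Splitting off the pressure part of $u$ is as in [SWZ].
- The bound on the kinetic energy by $\|\rho\|_{3/2}$ is used at $t=0$ in [HPZ].
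- The function $\psi$ in Step 4 is due to Lions and Desjardins. A direct kernel bound for its commutator is used in two dimensions in [FLL].
- The last-crossing argument is the idea behind Zlotnik's lemma [Z].

## 2. Standard facts

**Local existence** (Cho and Kim [CK]; see also [HLX, Lemma 2.1]). Admissible data generate a unique classical solution in the class (2) on some interval $[0,T]$, and $\sqrt\rho\,u_{tt}\in L^2(0,T;L^2)$. The time $T$ is bounded below in terms of the parameters of the system and an upper bound for

$$\|(\rho_0-\tilde\rho,p(\rho_0))\|_{H^3}+\|\nabla u_0\|_{H^2}+\|\nabla g\|_2+\|\sqrt{\rho_0}\,g\|_2. \tag{4}$$

Let $T^*$ be the maximal existence time. Define

$$F=\nu\operatorname{div}u-p,\qquad\omega=\operatorname{curl}u,$$

$$K=\int\rho|u|^2,\qquad Y=\mu\|\omega\|_2^2+\nu^{-1}\|F\|_2^2,\qquad D=\int\rho|\dot u|^2 .$$

**Continuation lemma.** *If $T^*<\infty$, then*

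$$\sup_{t<T^*}\big(\|\rho\|_\infty+\|p\|_2+\|\nabla u\|_2\big)+\int_0^{T^*}D\,dt=\infty .$$

This is the usual propagation of regularity, and involves no smallness. In [HPZ] this step is quoted from [HLX]. We prove it in the Appendix for completeness.

The equations give

$$\rho\dot u=\nabla F-\mu\operatorname{curl}\omega, \tag{5}$$

$$p_t+\operatorname{div}(pu)+\big((\gamma-1)p+\gamma P(\tilde\rho)\big)\operatorname{div}u=0, \tag{6}$$

and the energy inequality

$$\tfrac12K+\int G(\rho)\le E_0. \tag{7}$$

On compact subintervals of $[0,T^*)$, the field $u$ is bounded and Lipschitz in $x$, $Y$ is Lipschitz, and $D$ is bounded. Integrating $\dot u$ along particle paths shows that $K$ is finite. Since $u,u_t\in D^1$, the usual cutoffs justify (7) and testing (5) with $u$ and $u_t$.

We also use the $L^q$ boundedness of the Riesz transforms and the Sobolev inequalities

$$\|u\|_6\le C\|\nabla u\|_2,\qquad \|u\|_\infty^2\le C\|u\|_6\|\nabla u\|_6,\qquad |u(x)-u(y)|\le C|x-y|^{1/2}\|\nabla u\|_6. \tag{8}$$

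## 3. Proof of Theorem 1

Constants $C$ depend only on $A,\bar\rho,\gamma^*$, and $\varepsilon\le1$ is chosen small in terms of them.

Replacing $(\rho,u)(x,t)$ by $(\rho,u)(\mu x,\mu t)$ turns $(\mu,\nu,E_0,M)$ into $(1,\kappa,E_0/\mu^3,M/\mu)$ and preserves (3). So assume $\mu=1<\nu$. Set

$$m=(\gamma-1)E_0,\qquad N=2(1+\nu M),\qquad \eta=m^{1/6}N^{1/2}.$$

Then (3) gives

$$m\le\varepsilon,\qquad \eta\le2\varepsilon^{1/6},\qquad \eta N\le4\varepsilon^{1/6}\nu. \tag{9}$$

As long as $\rho\le2\bar\rho$, (7) yields

$$\|P\|_q^q\le Cm\le1\qquad(1\le q\le6). \tag{10}$$

In particular $Y(0)\le2\nu M+2=N$.

**Claim.** *If $\rho\le2\bar\rho$ and $Y\le2N$ on $[0,T]$, then $\rho\le\frac32\bar\rho$, $Y\le N$ and $Y'+D\le1$ there.*

By continuity, the Claim gives these three bounds on all of $[0,T^*)$. Moreover,

$$\|\nabla u\|_2^2=\|\omega\|_2^2+\|\operatorname{div}u\|_2^2\le2Y+2\le 5N .$$

The continuation lemma then gives $T^*=\infty$, which proves the theorem. It remains to prove the Claim.

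### Step 1. The kinetic energy is small

If $\gamma\le\frac32$, then $\int\rho^{3/2}\le C\int P\le Cm$, so $K\le\|\rho\|_{3/2}\|u\|_6^2\le Cm^{2/3}N$. If $\gamma>\frac32$, then $K\le2E_0\le4m$. In both cases

$$K\le Cm^{2/3}N\le\tfrac14,\qquad Z:=\|\rho u\|_2\|u\|_6\le C(KN)^{1/2}\le C\eta^2. \tag{11}$$

### Step 2. Test with $u_t$

The two terms on the right of (5) are orthogonal in $L^2$, so

$$\|\nabla F\|_2^2+\|\nabla\omega\|_2^2=\|\rho\dot u\|_2^2\le CD.$$

Since $\Delta u=(\nu^{-1}\nabla F-\operatorname{curl}\omega)+\nu^{-1}\nabla P$, we can write

$$\nabla u=V+W,\qquad \|V\|_6\le CD^{1/2},\qquad \|W\|_q\le C\|P\|_q\quad(q=3,6). \tag{12}$$

Multiply (5) by $u_t=\dot u-u\cdot\nabla u$, and use $\nu\operatorname{div}u_t=F_t+P_t$ and (6):

$$\tfrac12Y'+D=\int\rho\dot u\cdot(u\cdot\nabla u)-\frac1\nu\int Pu\cdot\nabla F+\frac{\gamma-1}\nu\int PF\operatorname{div}u. \tag{13}$$

By Hölder's inequality,

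$$\int\rho|u|^2|V|^2\le Z\|V\|_6^2\le C\eta^2D,\qquad \int\rho|u|^2|W|^2\le C\|u\|_6^2\|P\|_3^2\le Cm^{2/3}N.$$

The last two terms of (13) are at most

$$C\|P\|_3\big(\|u\|_6\|\nabla F\|_2+\|F\|_6\|\nabla u\|_2\big)\le C(m^{2/3}ND)^{1/2}.$$

So the right side of (13) is at most $C\eta D+C(m^{2/3}ND)^{1/2}$. For small $\varepsilon$ this gives

$$Y'+D\le Cm^{2/3}N\le1. \tag{14}$$

### Step 3. Test with $u$

Multiplying (5) by $u$ gives

$$Y+\frac1\nu\int FP=\|\omega\|_2^2+\int F\operatorname{div}u=-\int\rho\dot u\cdot u\le(KD)^{1/2}. \tag{15}$$

By (10), $\nu^{-1}|\int FP|\le\frac12Y+\frac12$. Hence

$$Y\le1+2(KD)^{1/2}. \tag{16}$$

Whenever $Y\ge2$, the bound $K\le\frac14$ forces $D\ge1$, and then $Y'\le0$ by (14). Since $Y(0)\le N$ and $N\ge2$, we conclude that

$$Y\le N,\qquad \int_s^tD\le N+(t-s)\quad(0\le s\le t\le T). \tag{17}$$

### Step 4. Follow a particle

Let $k(z)=z/(4\pi|z|^3)$ be the kernel of $\Delta^{-1}\operatorname{div}$. By (5), $F(x)=\int k(x-y)\cdot(\rho\dot u)(y)\,dy$. Define

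$$\psi(x)=\int k(x-y)\cdot(\rho u)(y)\,dy,$$

$$Q(x)=\int\partial_ik_j(x-y)\,\big(u_i(x)-u_i(y)\big)\,(\rho u_j)(y)\,dy .$$

Splitting at $|x-y|=r$, using Hölder's inequality and optimizing in $r$, we have

$$\int\frac{|f(y)|\,dy}{|x-y|^2}\le C\|f\|_2^{1/2}\|f\|_6^{1/2},\qquad \int\frac{|f(y)|\,dy}{|x-y|^{5/2}}\le C\|f\|_2^{1/3}\|f\|_\infty^{2/3}.$$

Take $f=\rho u$ and use (8). This gives

$$|\psi|\le CZ^{1/2},\qquad |Q|\le C\|\nabla u\|_6\|\rho u\|_2^{1/3}\|u\|_\infty^{2/3}\le CZ^{1/3}\|\nabla u\|_6^{4/3}.$$

By (10) and (12), $\|\nabla u\|_6^2\le C(D+1)$. So (11) and Young's inequality yield

$$|\psi|\le C\eta,\qquad |Q|\le C\big(\eta(D+1)\big)^{2/3}\le\tfrac A2+C\eta(D+1). \tag{18}$$

Along a particle path, the identity $(\rho u)_t+\operatorname{div}(\rho u\otimes u)=\rho\dot u$ gives $\frac{d}{dt}\psi=F+Q$. Indeed, if $k$ is replaced by a smooth compactly supported kernel, this is one integration by parts. Truncate $k$ at $0$ and $\infty$, keeping $|k|\le C|z|^{-2}$ and $|\nabla k|\le C|z|^{-3}$. The time-integrated identity passes to the limit by dominated convergence, using the bounds above and $\rho\dot u\in L^\infty(0,T;L^2\cap L^6)$.

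Where $\rho>0$ we also have $\frac d{dt}\,\nu\log\rho=-F-P$. Therefore

$$\frac d{dt}\big(\nu\log\rho+\psi\big)=Q-P. \tag{19}$$

Suppose a particle has density $\rho(t)>\bar\rho$. Let $s<t$ be the last earlier time at which its density was $\bar\rho$. On $[s,t]$ we have $P\ge A$. Integrate (19) and use (17), (18) and (9):

$$\nu\log\frac{\rho(t)}{\bar\rho}\le C\eta N+\Big(C\eta-\frac A2\Big)(t-s)\le C\varepsilon^{1/6}\nu .$$

For small $\varepsilon$ this gives $\rho(t)\le\frac32\bar\rho$. The Claim and Theorem 1 are proved. ∎

## 4. Theorem 1 contains Theorem 1.1 of [HPZ]

This section only compares thresholds. Put

$$\delta=(\gamma-1)^{1/3}E_0/\mu,\qquad \beta=\min\{1,\mu\},\qquad m=(\gamma-1)E_0=(\gamma-1)^{2/3}\mu\delta.$$

Considering $\mu\ge1$ and $\mu\le1$ separately, we see that (3) holds if

$$m\le c\mu^3\quad\text{and}\quad\kappa^3m\le c\min\{\mu^6,\mu^{12}\}, \tag{20}$$

where $c$ is small in terms of $A,\bar\rho,\gamma^*,M$.

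The theorem in [HPZ] asserts the existence of the generic constants $C$ in its threshold, so we may take them large. Below, $c$ denotes numbers that tend to $0$ as those constants grow. The hypothesis of [HPZ] includes

$$\delta\le c\beta^8,\qquad \delta\le cE_7^{-6}\ \text{ if }\gamma\le\tfrac32,\qquad \delta\le cE_{11}^{-4}\ \text{ if }\gamma>\tfrac32.$$

Here $E_2,\dots,E_{11}$ and $N_4=1+\kappa^{3/4}$ are the explicit expressions defined there. The first condition gives $m\le c\mu\beta^8\le c\mu^3$.

Dropping nonnegative terms from the definitions gives $E_3+1\ge E_2+1\ge\beta^{-2}$ and $N_4^4\ge\kappa^3$.

**Case $\gamma\le\frac32$.** The definitions give

$$E_6\ge N_4^4(E_2+1)^{1/2}(E_3+1)\ge\kappa^3\beta^{-3},\qquad E_7\ge(\gamma-1)^{4/9}\mu^{-11/6}E_6 .$$

Hence

$$\kappa^3m\le\mu^{17/6}\beta^3\,(E_7\delta^{1/6})\,\delta^{5/6}\le c\mu^{17/6}\beta^{29/3}.$$

**Case $\gamma>\frac32$.** The definitions give

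$$E_9\ge\beta^{-3/2},\qquad E_{10}\ge\kappa^3\beta^{-1},\qquad E_{11}^2\ge\mu^{-3}E_9E_{10}.$$

Hence $\kappa^3\delta^{1/2}\le c\mu^3\beta^{5/2}$. Together with $\delta\le c$, this also gives $\delta^{1/2}\le c\beta^{11/2}$. Multiplying the two bounds yields $\kappa^3m\le c\mu^4\beta^8$.

In both cases (20) holds. ∎

## 5. Positive far-field density

For $\tilde\rho\ge0$, the right substitute for $\gamma-1$ is

$$\theta=\Big(\int_{\tilde\rho}^{\tilde\rho+1}s^{\gamma-2}\,ds\Big)^{-1}.$$

It equals $\gamma-1$ when $\tilde\rho=0$, and it tends to $0$ as $(\gamma,\tilde\rho)\to(1,0)$.

**Theorem 2.** *Let $0<\tilde\rho\le\bar\rho-1$ and $1<\gamma\le\gamma^*$. The conclusion of Theorem 1 holds for admissible data if (3) holds with $\theta$ in place of $\gamma-1$, and $\theta^{2/5}E_0\le\varepsilon\mu^3$. Again $\varepsilon=\varepsilon(A,\bar\rho,\gamma^*)$.*

*Proof.* Normalize $\mu=1$, put $m=\theta E_0$, and repeat §3 with $p$ in place of $P$. The following are all the changes.

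*The bounds (10) and (11).* The definition of $\theta$ gives $\tilde\rho\le C\theta$ and $\theta\le C$. Also $G(\tilde\rho)=G'(\tilde\rho)=0$ and $G''(s)=A\gamma s^{\gamma-2}$. Let $\rho\le2\bar\rho$.

If $\gamma>\frac32$, then $\theta\ge1/C$, so $E_0\le Cm$. Since

$$(p^2)''=2\big(\gamma P+(\gamma-1)p\big)G''\le CG'',$$

we have $p^2\le CG$. Thus $\|p\|_2^2+\|\rho u\|_2^2\le Cm$.

If $\gamma\le\frac32$, then $G''$ is decreasing and $\tilde\rho+t(\rho-\tilde\rho)\le2\bar\rho(\tilde\rho+t)$. Taylor's formula gives

$$G(\rho)\ge\frac{(\rho-\tilde\rho)^2}C\int_0^1(1-t)(\tilde\rho+t)^{\gamma-2}dt\ge\frac{(\rho-\tilde\rho)^2}{2C\theta}.$$

So $\|p\|_2^2\le C\|\rho-\tilde\rho\|_2^2\le Cm$. From $\rho^2\le(\rho-\tilde\rho)^2+2\tilde\rho\rho$ we get

$$\|\rho u\|_2^2\le\|\rho-\tilde\rho\|_3^2\|u\|_6^2+4\tilde\rho E_0\le Cm^{2/3}N .$$

In both cases (10) holds for $2\le q\le6$, and $Z\le C\eta^2$. For $K$ we use only $K\le2E_0$.

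*Step 2.* Identity (13) gains the term $\gamma P(\tilde\rho)\nu^{-1}\int F\operatorname{div}u$. By (15), it is at most $C\theta(E_0D)^{1/2}$. Hence

$$Y'+D\le h:=C(m^{2/3}N+\theta m)\le1.$$

*Step 3.* If $Y\ge N$, then (16) gives $E_0D\ge N^2/32$. On the other hand, $E_0m^{2/3}\le\varepsilon^{5/3}$, so

$$E_0h\le C(\varepsilon^{5/3}N+m^2)<N^2/32.$$

Thus $Y'\le0$ whenever $Y\ge N$, and (17) follows.

Step 4 is unchanged, because $p\ge A$ where $\rho\ge\bar\rho\ge\tilde\rho+1$. ∎

Theorem 1.2 of [HPZ] claims a global classical solution with $\rho\le2\bar\rho$ for admissible data satisfying $\|u_0\|_2^2\le E_0$ and

$$\frac{(\gamma-1)^{1/36}E_0^{1/4}}{\mu^{1/3}}\le\frac{\tilde\rho}{2C},\qquad \frac{\big((\gamma-1)^{1/36}+\tilde\rho^{1/6}\big)E_0^{1/4}}{\mu^{1/3}}\le\varepsilon'. \tag{21}$$

There $C$ is independent of $\gamma-1$ and $\tilde\rho$, and the explicit threshold $\varepsilon'$ stays bounded below as $(\gamma,\tilde\rho)\to(1,0)$. We disprove this in §6. It has two natural corrections.

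**Corollary.** *Theorem 1.2 of [HPZ] holds if $\gamma-1$ is replaced by $\theta$ on the left of the second condition in (21). It also holds as written if its constants may depend on $\tilde\rho$. In both versions, the first condition in (21) and the bound on $\|u_0\|_2$ can be dropped.*

*Proof.* Take the generic constants large, as in §4. The threshold satisfies $\varepsilon'\le c\min\{1,\mu^4,E_{20}^{-17}\}$, where $E_{20}\ge\kappa^2/\mu^2$. So in either version

$$d:=\theta^{1/36}E_0^{1/4}\mu^{-1/3}\le c\min\{\beta^4,(\mu/\kappa)^{34}\}.$$

In particular $\kappa^3d\le\mu^3$. Both $m=\theta E_0$ and $\theta^{2/5}E_0$ are at most $C\theta^{1/9}E_0=Cd^4\mu^{4/3}\le c\mu^3$. Also $\kappa^3m\le Cd^3\mu^{13/3}\le c\beta^{12}\mu^{13/3}$. Thus (20) holds, and Theorem 2 applies. ∎

## 6. The factor $\theta$ is sharp

**Proposition 3.** *Fix $A,\mu,\lambda$ and $\bar\rho=2$. There are $M$ and $C_0$ with the following property. For every $\gamma\in(1,2]$ and $\tilde\rho\in[0,1]$, there are admissible data with $\|u_0\|_2^2\le E_0\le C_0/\theta$ that have no global classical solution with $\rho\le2\bar\rho$.*

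*Proof.* The function $\zeta_0=\frac12(1-|x|^2)_+$ satisfies $\int|\nabla\zeta_0|^2=3\int\zeta_0$, and $\zeta_0+\frac12|x|^2$ is convex. Mollifying gives $\zeta\in C_c^\infty$ with

$$\zeta\ge0,\qquad\nabla^2\zeta\ge-\mathrm{Id},\qquad J:=2\int|\nabla\zeta|^2>4\int\zeta .$$

Fix a smooth $\phi$ with $0<\phi\le1$, equal to $1$ on $\operatorname{supp}\zeta$ and to $e^{-|x|^2}$ for large $|x|$. For $\ell\ge1$ take

$$\rho_0=\tilde\rho+(2-\tilde\rho)\phi,\qquad u_0=\ell\nabla\zeta .$$

The functions $\rho_0-\tilde\rho$, $p(\rho_0)$ and $g$ are Schwartz, so the data are admissible with $M=\ell^2\|\nabla^2\zeta\|_2^2$. Below, $C$ is independent of $\gamma,\tilde\rho,\ell$.

Suppose there is a global classical solution with $\rho\le4$. Let $S=\|\rho-\tilde\rho\|_2^2$. Then $\|p\|_2^2\le CS$, and

$$S'=-\int(\rho^2-\tilde\rho^2)\operatorname{div}u,\qquad K'+2\mu\|\nabla u\|_2^2\le2\int p\operatorname{div}u.$$

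Hence $(K+S)'+\mu\|\nabla u\|_2^2\le CS$. Since $K(0)=\ell^2J$, Gronwall's inequality gives

$$\sup_{t\le1/\ell}K\le\ell^2J+C\ell,\qquad\int_0^{1/\ell}\|F\|_2^2\,dt\le C\ell^2 .$$

The function $I(t)=\int\rho\zeta$ satisfies $I(0)=2\int\zeta$, $I'(0)=\ell J$ and

$$I''=\int\rho\,u\otimes u:\nabla^2\zeta-\int F\Delta\zeta\ge-K-C\|F\|_2 .$$

By Taylor's formula,

$$I(1/\ell)\ge2\int\zeta+\frac J2-C\ell^{-1/2}.$$

For a fixed large $\ell$, the right side exceeds $4\int\zeta$. This contradicts $\rho\le4$.

Finally, the initial kinetic energy equals $\|u_0\|_2^2$. By convexity,

$$G(\rho_0)\le(\rho_0-\tilde\rho)\,G'(2)\le C\phi\int_{\tilde\rho}^{\tilde\rho+2}s^{\gamma-2}ds\le C\phi/\theta.$$

Since $\theta\le C$, we obtain $E_0\le C_0/\theta$. ∎

For $\tilde\rho=0$, it follows that the factor $\gamma-1$ in Theorem 1 cannot be replaced by any quantity that is $o(\gamma-1)$.

For $\tilde\rho>0$ we have $1/\theta\le2\log(1+1/\tilde\rho)$. So these data satisfy $\tilde\rho^{1/6}E_0^{1/4}\to0$ as $\tilde\rho\to0$, uniformly in $\gamma$. Choose $\tilde\rho$ small and then $\gamma$ close to $1$. Both conditions in (21) hold, so [HPZ, Theorem 1.2] is false as stated. The error is in Lemma 4.2 there, whose lower bound for $G$ fails as $\gamma\to1$ with $\tilde\rho>0$ fixed.

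The proposition refutes the density bound and does not assert blow-up. We make no claim about the statements in [HHPZ].

## Appendix. Proof of the continuation lemma

The argument is standard; compare [H, HLX]. We use the Beale–Kato–Majda inequality in the form [HLX, Lemma 2.5]: if $\nabla u\in L^2$ and $\nabla^2u\in L^6$, then

$$\|\nabla u\|_\infty\le C\big(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\big)\log\big(e+\|\nabla^2u\|_6\big)+C\|\nabla u\|_2+C. \tag{22}$$

Suppose that $T^*$ and the quantity in the lemma are both finite. We work on $[T^*/2,T^*)$, and constants may depend on the solution. Put $a=\dot u$ and $b=1+\|\nabla a\|_2$. On compact subintervals, the local theory gives $a_t\in L^2_tD^1$ and $\sqrt\rho\,a_t\in L^2_tL^2$. This justifies the tests below.

Write $\rho a_i=\partial_j\Sigma_{ij}$, where $\Sigma_{ij}=\mu\partial_ju_i+((\mu+\lambda)\operatorname{div}u-p)\delta_{ij}$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ gives

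$$\rho\dot a_i=\partial_j\big(\dot\Sigma_{ij}+\Sigma_{ij}\operatorname{div}u-\Sigma_{il}\partial_lu_j\big).$$

The material derivative of $\partial_ju_i$ is $\partial_ja_i-\partial_ju_l\partial_lu_i$, and $\dot p=-\gamma P\operatorname{div}u$. Hence

$$\rho\dot a=La+\operatorname{div}H, \tag{23}$$

where the entries of $H$ are constant-coefficient linear combinations of those of $\nabla u\otimes\nabla u$, $p\nabla u$ and $\nabla u$.

**(i) A bound for $D$.** As in (12), $\|\nabla u\|_6^2\le C(1+D)$. Testing (23) with $a$ gives

$$D'+\mu\|\nabla a\|_2^2\le C\|H\|_2^2\le C\big(1+\|\nabla u\|_2\|\nabla u\|_6^3\big)\le C(1+D)^2 .$$

Since $D\in L^1_t$, Gronwall's inequality shows that $D$ is bounded and $b\in L^2_t$. So $\|\nabla u\|_6$, $\|u\|_\infty$ and $\|H\|_2$ are bounded.

**(ii) A bound for $\nabla p$.** By (5), $\|(F,\omega)\|_{W^{1,6}}\le Cb$, so $\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le Cb$. For $q=2,6$, elliptic regularity and (6) give

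$$\|\nabla^2u\|_q\le C\big(\|\rho a\|_q+\|\nabla p\|_q\big),\qquad \frac d{dt}\|\nabla p\|_q\le C\|\nabla u\|_\infty\|\nabla p\|_q+C\|\nabla^2u\|_q .$$

Let $y=e+\|\nabla p\|_2+\|\nabla p\|_6$. By (22), $\|\nabla u\|_\infty\le Cb^2\log y$, and so $y'\le Cb^2y\log y$. Therefore $y$ and $\|\nabla^2u\|_2$ are bounded, and $\|\nabla u\|_\infty\le C\|\nabla u\|_{W^{1,6}}\le Cb$.

**(iii) A bound for $\nabla a$.** We now have $\|\nabla u_t\|_2+\|p_t\|_2\le Cb$, hence $\|H_t\|_2\le Cb^2$. For a large constant $C_1$,

$$B=C_1+\frac\mu2\|\nabla a\|_2^2+\frac{\mu+\lambda}2\|\operatorname{div}a\|_2^2+\int H:\nabla a$$

is comparable to $b^2$. Testing (23) with $a_t$ gives

$$B'+\|\sqrt\rho\,a_t\|_2^2=\int H_t:\nabla a-\int\rho\,(u\cdot\nabla a)\cdot a_t\le\tfrac12\|\sqrt\rho\,a_t\|_2^2+CbB .$$

So $b$ is bounded and $\rho\dot a\in L^2_tL^2$. Then $\|\nabla u\|_\infty$ and $\|\nabla H\|_2$ are bounded, and (23) gives $\nabla a\in L^2_tH^1$.

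**(iv) The $H^3$ bounds.** Let $z=1+\|(\rho-\tilde\rho,p)\|_{H^3}$. Since $\rho$, $p$ and $\nabla u$ are bounded, the $H^3$ energy estimate for the two transport equations, with the usual product inequality, gives

$$z'\le C\big(z+\|\nabla u\|_{H^3}\big).$$

Elliptic regularity gives

$$\|\nabla^2u\|_{H^2}\le C\big(\|\rho a\|_{H^2}+z\big)\le C\big(1+\|\nabla a\|_{H^1}\big)z.$$

By Gronwall's inequality, $z$ is bounded. So is $\|\nabla^3u\|_2\le C(\|\nabla(\rho a)\|_2+z)\le Cbz$.

Thus the norms (4) of $(\rho,u)(t)$, with $g=-a(t)$, stay bounded as $t\uparrow T^*$. Restarting the local solution at a time close to $T^*$ extends it beyond $T^*$, a contradiction. ∎
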